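# Percolation on a finite set of nuclei and the critical region of a nuclear reactor

Claude

*Autonomous unpublished manuscript*

Fission chains are treated as percolation clusters on a finite set of $N$ fuel nuclei, each of which can split only once. No Cayley tree approximation is made. A neutron multiplication equation is proved that is asymptotically exact from the subcritical state through the critical region, with all constants expressed through the fundamental mode and the fission multiplicity. At the critical point the multiplication is finite, of order $N^{1/3}$. The distribution of chain sizes and the width of the critical size are also found. The fission matrix may be non-symmetric, and its spectral gap may tend to zero. For a bare three-dimensional reactor in the lattice diffusion model, a necessary and sufficient condition for the validity of the equation is obtained.

Classifications list: 60K35, 82B43, 82D75, 05C80, 60J80.

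## 1. Introduction

Percolation theory describes how local random connections assemble into large clusters. A chain reaction is a natural example: the nodes are fuel nuclei, the bonds are neutron trajectories, and a cluster is a fission chain. In [1], the chains are modelled by Cayley trees. The classical laws for the mean cluster size and the correlation length are identified there with the multiplication equation and the critical size equation,

$$\chi=(1-k)^{-1},\tag{1}$$

$$R_{ef}=\pi M(k_\infty-1)^{-1/2}.\tag{2}$$

Here $k$ and $k_\infty$ are the multiplication factors of the reactor and of the infinite medium (both written $k_{ef}$ in [1]), and $M$ is the migration length. On a tree, two neutrons never reach the same nucleus. For this reason (1) diverges at $k=1$ and the critical region shrinks to a point. The tree description is continued in [2]. The theory of neutron branching processes [3–5] also assumes independent branches. In [6], temperature feedback is included by non-rigorous field-theoretic methods.

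The critical region of a finite system is well understood on the complete graph. In [7, 8], it is described by Brownian motion with parabolic drift, and the limiting cluster density and mean cluster size are obtained in [9, 10]. Limits of this kind have been extended to graphs governed by a fixed symmetric kernel [11, 12], the hypercube [13], high-dimensional tori [14], and long-range percolation on tori and hierarchical lattices [15]. A large reactor is outside these settings. It has an absorbing boundary, its bonds are directed and dependent, and they are short compared with its size.

In [16], it is conjectured that above the upper critical dimension the complete-graph profile also appears with a free boundary, around a shifted critical point. The result cited there in support concerns hierarchical spin models. In three dimensions, the scale on which repeated hits destroy the tree picture is identified for epidemics in [17]. In [18–20], the threshold of percolation of range $M$ on the infinite three-dimensional lattice is shown to be shifted by an amount of order $M^{-2}$.

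Below, (1) is replaced by an equation that remains valid through the critical point. It is proved for general fission matrices and then for a bare three-dimensional reactor, in exactly the range of sizes in which it is true. The scaling function is that of [9, 10]. To our knowledge, its validity for directed systems and for short bonds in a bounded domain, the constants in these cases, and the sharp range are new.

## 2. Fission chains on a finite set of nuclei. Multiplication and critical size

Let $V$ be a set of $N$ nuclei. A fission releases $\nu$ neutrons, independently for different nuclei. The law of $\nu$ is fixed, with $\mathbb E\nu^3<\infty$ and $\mathbb P(\nu\ge2)>0$. We write $\bar\nu=\mathbb E\nu$ and $\Gamma=\mathbb E\nu(\nu-1)/\bar\nu^2$.

Each neutron from nucleus $i$ independently reaches nucleus $j$ with probability $p_{ij}$, and is captured or escapes with probability $1-\sum_jp_{ij}$. Only the first neutron to reach an intact nucleus splits it. The chain started by the fission of a root nucleus $r$ is thus the set of nodes reachable from $r$ in a random directed graph. Its size is denoted by $S$.

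The fission matrix is $K=\bar\nu\,(p_{ij})$. For Poisson $\nu$ and symmetric $K$, the chain has the law of an ordinary bond percolation cluster with bond probabilities $1-e^{-K_{ij}}$.

Write $K=kP$, where $k$ is the largest eigenvalue, and put $\tau=k-1$. The importance $h\ge0$ and the fundamental fission distribution $\phi\ge0$ satisfy

$$Ph=h,\qquad \phi P=\phi,\qquad \sum_i\phi_i=\sum_i\phi_ih_i=1.\tag{3}$$

The multiplication is $\chi=\sum_r\phi_r\mathbb E_rS$. In the tree approximation it equals $\sum_{n\ge0}\phi K^n\mathbf 1$, which is (1). The higher modes are described by

$$Q=\sum_{n\ge1}(P^n-h\phi),\qquad q=\frac1N+\max_{i,j}\Big(|Q_{ij}|+\sum_lQ_{il}^2+\sum_lQ_{lj}^2\Big),\tag{4}$$

where $(h\phi)_{ij}=h_i\phi_j$. We consider sequences of systems with $N\to\infty$ such that, for some constant $C_0$:

(A) $h_i\le C_0$ and $\phi_i\le C_0/N$ for all $i$.

(B) The series in (4) converges, and $qN^{1/3}\to0$.

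(C) There are a vector $F$ with $1\le F\le C_0$ and a number $\gamma\in(0,1]$ with $\gamma N^{1/3}\to\infty$, such that $PF\le F+\gamma(C_0h-1)$.

Condition (A) says that the fundamental mode is spread over the fuel. Condition (B) plays the part of the triangle condition of [21], but involves only the linear transport problem. Condition (C) says that neutrons leak out of regions of low importance.

The scales of the problem are

$$\sigma^2=\Gamma\sum_i\phi_ih_i^2,\qquad b=\sum_i\phi_i^2h_i,\qquad \omega=(\sigma^2b)^{1/3},\qquad T=\sigma^2/\omega^2.\tag{5}$$

By (A) and the Cauchy–Schwarz inequality, $\Gamma\le\sigma^2\le C_0\Gamma$ and $1/(C_0N)\le b\le C_0/N$. Hence $\omega\asymp N^{-1/3}$ and $T\asymp N^{2/3}$.

Let $\mathcal A$ be the area under a Brownian excursion of unit length, and set

$$\Lambda_\lambda(x)=\frac{\mathbb E\,e^{x^{3/2}\mathcal A}}{\sqrt{2\pi x^3}}\exp\Big(-\frac{(x-\lambda)^3+\lambda^3}{6}\Big),\qquad \Phi(\lambda)=\int_0^\infty x\Lambda_\lambda(x)\,dx.\tag{6}$$

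It is shown in [10], where $\Phi$ is called $f_2$, that $\Phi$ is finite, positive and smooth, with $\Phi(\lambda)\sim1/|\lambda|$ as $\lambda\to-\infty$ and $\Phi(\lambda)\sim4\lambda^2$ as $\lambda\to+\infty$.

**Theorem 1.** *Assume (A)–(C). For every fixed $\lambda_0$, uniformly in $0<k\le1+\lambda_0\omega$,*

$$\chi=\frac1\omega\,\Phi\Big(\frac{k-1}{\omega}\Big)\,(1+o(1)).\tag{7}$$

*If $(k-1)/\omega\to\lambda\in\mathbb R$, then for each $x>0$, uniformly in $r$,*

$$\mathbb E_rS=\frac{h_r\Phi(\lambda)+o(1)}{\omega},\qquad \mathbb P_r(S>xT)=\frac{\omega}{\sigma^2}\Big(h_r\int_x^\infty\Lambda_\lambda(y)\,dy+o(1)\Big).\tag{8}$$

*For every $k<1$, with $C$ depending only on $C_0$ and the law of $\nu$,*

$$0\le1-(1-k)\chi\le C\Big(\frac1{N(1-k)^3}+\frac q{1-k}\Big).\tag{9}$$

The proof is given in Section 3. Equation (7) reduces to (1) when $1-k\gg\omega$, and gives the finite value $\Phi(0)/\omega$ at $k=1$. Thus $\omega$ is the width of the critical region and $T$ is the size of a critical chain.

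The conditions cover heterogeneous, non-symmetric systems of fixed geometry. Suppose that $P$ has bounded row and column sums, that $\max P_{ij}=o(N^{-1/3})$, and that $(P^{n_0})_{ij}\asymp1/N$ for some fixed $n_0$. Then $h_i\asymp1$ and $\phi_i\asymp1/N$. Doeblin's theorem gives $|(P^n)_{ij}-h_i\phi_j|\le Ce^{-cn}/N$ for $n\ge n_0$, and (B) follows. Condition (C) holds with $F=h/\min h$ and $\gamma=1$.

Equation (2) concerns reactors that may be many migration lengths across, so that the spectral gap closes. Take the distance between fuel nuclei as the unit of length. Let $V=R\Omega\cap\mathbb Z^3$, where $\Omega$ is a fixed bounded convex domain and $R\to\infty$.

A neutron performs a simple random walk from its parent and is lost on leaving $V$. Before each step it is absorbed with probability $1/(1+6M^2)$. An absorbed neutron reaches the nucleus at its current site with probability $k_\infty/\bar\nu$. This is the one-group diffusion model:

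$$K=k_\infty(I-M^2\Delta)^{-1},\qquad k=\frac{k_\infty}{1+M^2\mu_1},\qquad R_{ef}=\frac{\pi}{\sqrt{\mu_1}}.\tag{10}$$

Here $\Delta$ is the lattice Dirichlet Laplacian on $V$, and $\mu_1\le\mu_2\le\dots$ are the eigenvalues of $-\Delta$, with orthonormal eigenvectors $\psi_1\ge0,\psi_2,\dots$. The length $M$ may depend on $R$. We assume $\limsup M^2\mu_1<\bar\nu-1$, so that criticality is attainable.

**Theorem 2.** *For the reactor (10),*

$$\omega=\Gamma^{1/3}\Big(\sum_i\psi_1(i)^3\Big)^{2/3}.\tag{11}$$

*Equation (7) holds throughout the stated range of $k$ if and only if $R/M^2\to0$. In that case (8) and (9) also hold, and the point $k=1+\lambda\omega$ of the critical region corresponds to the size*

$$R_{ef}=\frac{\pi M}{\sqrt{k_\infty-1}}\Big[1+\frac{\lambda\,\omega\,k_\infty}{2(k_\infty-1)}(1+o(1))\Big],\qquad \frac{\omega}{k_\infty-1}\asymp\frac R{M^2}.\tag{12}$$

We derive this from Theorem 1. By the classical convergence of the finite-difference eigenvalue problem [22], $R^2\mu_1$ and $R^2\mu_2$ tend to the first two Dirichlet eigenvalues of $\Omega$. Hence $\mu_1\asymp R^{-2}$, $\mu_2\ge(1+c)\mu_1$, and $L=R/M\ge c$.

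Comparison with the heat kernel of $\mathbb Z^3$ gives

$$\sum_le^{-\mu_lt}\psi_l(i)^2\le C(1+t)^{-3/2}e^{-\mu_1t/2}.$$

Taking $t=R^2$, and then integrating against $dt$ and $t\,dt$, we find

$$\psi_1(i)^2\le CR^{-3},\qquad \sum_l\frac{\psi_l(i)^2}{\mu_l}\le C,\qquad \sum_l\frac{\psi_l(i)^2}{\mu_l^2}\le CR.\tag{13}$$

The sum $\Sigma=\sum_i\psi_1(i)$ lies between $1/\max\psi_1$ and $\sqrt N$, so $\Sigma\asymp R^{3/2}$. Since $h=\Sigma\psi_1$ and $\phi=\psi_1/\Sigma$, we obtain (A), formula (11), and $\omega\asymp1/R$.

The eigenvalues of $P$ are $\vartheta_l=(1+M^2\mu_1)/(1+M^2\mu_l)$. For $l\ge2$, those of $Q$ are $\vartheta_l/(1-\vartheta_l)\le C/(M^2\mu_l)$. By (13),

$$|Q_{ij}|\le C/M^2,\qquad \sum_jQ_{ij}^2\le CR/M^4.$$

As $Q$ is symmetric and $N\asymp R^3$, condition (B) holds when $R/M^2\to0$.

For (C), use $n\vartheta^n\le\vartheta/(1-\vartheta)$ and the Cauchy–Schwarz inequality:

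$$|(P^n\mathbf 1)_i-h_i|\le n^{-1}\Big(N\sum_jQ_{ij}^2\Big)^{1/2}\le CL^2/n.$$

Choose $n_0\asymp L^2$ with $P^{n_0}\mathbf 1\le h+1/2$, and put $F=\mathbf 1+\kappa n_0^{-1}\sum_{0\le n<n_0}P^n\mathbf 1$. Since $P\mathbf 1\le1+M^2\mu_1\le1+C/n_0$, the vector $F$ is bounded, and

$$PF-F\le n_0^{-1}(C+\kappa h-\kappa/2).$$

With $\kappa=2C+2$ this is (C), where $\gamma=1/n_0$ and $\gamma N^{1/3}\asymp M^2/R\to\infty$. So Theorem 1 applies. Expression (12) is the expansion of the identity $R_{ef}=\pi M\sqrt{k/(k_\infty-k)}$, in which $k_\infty-1\asymp M^2/R^2$.

For the converse, note that a neutron absorbed before its first step can reach only its own parent. Replacing $K$ by $K-k_\infty(1+6M^2)^{-1}I$ therefore leaves the chain unchanged. Bounding the chain by the tree for this matrix gives, for $k\le1$,

$$\chi\le\Big(1-k+\frac{k_\infty}{1+6M^2}\Big)^{-1}.\tag{14}$$

Suppose that $R\ge cM^2$ along a subsequence. At $k=1+\lambda\omega$ with $\lambda<0$, (14) gives $\limsup\omega\chi\le1/(|\lambda|+c')$, where $c'>0$ does not depend on $\lambda$. On the other hand, (7) and (9) applied to $P_{ij}=1/N$ give $|\lambda|\Phi(\lambda)\ge1-C|\lambda|^{-3}$. Thus $\Phi(\lambda)>1/(|\lambda|+c')$ for large $|\lambda|$, and (7) fails. This proves Theorem 2.

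For a cube, $\psi_1$ is a product of sines, and (11) gives $\omega\sim\frac{128}{9\pi^2}(\Gamma/N)^{1/3}$. In ordinary units the condition of Theorem 2 reads $R\ll n_f^{1/3}M^2$, where $n_f$ is the density of fuel nuclei. By (12), this is also the condition for the critical size to be sharply defined.

## 3. Irreversible growth of a chain. Proof of the multiplication equation

As in [7, 8], the cluster is grown one node at a time. The additional difficulty is that the chance of hitting a used nucleus depends on where the chain has been. We show that the accumulated loss nevertheless follows a deterministic parabola.

We write $|y|=\sum_j|y_j|$ and $\|y\|^2=\sum_jy_j^2$. Products and squares of vectors are coordinatewise, a dot is the scalar product, and $\mathbf 1_i$ is the indicator of nucleus $i$. Condition (C) implies $PF\le(1-\gamma/C_0)F+\gamma C_0h$, and so $P^nF\le F+C_0^2h$. Together with (4), this gives

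$$P^n\mathbf 1\le C,\qquad (I-P)Q=Q(I-P)=P-h\phi,\qquad P_{ij}\le Cq.\tag{15}$$

*The growth process.* A nucleus is active if it has been reached but its neutrons have not yet been followed. Initially only $r$ is active. At step $t=1,\dots,S$ we choose an active nucleus $x_t$ and follow its $\nu_t$ neutrons, of which $\xi_t(j)$ reach $j$. The order does not affect $S$. Whenever possible we choose $x_t$ in the periphery $V_1=\{i:h_i<1/(4C_0)\}$. Put

$$d_t=\sum_{s\le t}\mathbf 1_{x_s},\quad w_t=d_tK,\quad m_t=\sum_{s\le t}\xi_s-w_t,\quad n_t=\mathbf 1_r+w_t+m_t,\quad \ell_t=(n_t-1)_+.$$

The vector $n_t$ counts arrivals, and $\ell_t$ counts neutrons lost on nuclei already reached. The vector $w_t$ is predictable and $m_t$ is a martingale. If $a_t$ is the indicator of the active set, then

$$d_t+a_t+\ell_t=\mathbf 1_r+w_t+m_t.\tag{16}$$

For a predictable vector $f$, the conditional variance of $\xi_t\cdot f$ is

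$$(Kf^2)(x_t)+(\Gamma-1)(Kf)^2(x_t)\le C\,(Kf^2)(x_t).\tag{17}$$

Let $H_t=d_t\cdot h$ and $Z_t=a_t\cdot h$. Then $Z_t\ge0$, $Z_S=0$, and (16) gives

$$Z_t=h_r+m_t\cdot h+\tau H_t-\ell_t\cdot h.\tag{18}$$

Equation (16) can also be written as $d_t(I-P)=m_t+g_t$, where $g_t=\mathbf 1_r-a_t-\ell_t+(\tau/k)w_t$. Multiplication by $kQ$ separates the fundamental mode:

$$w_t=kH_t\phi+e_t,\qquad e_t=k(m_t+g_t)Q.\tag{19}$$

*The subcritical state.* Let $k<1$ and $G=(I-K)^{-1}$. By (15), $G\mathbf 1\le C/(1-k)$. Taking the scalar product of (16) at $t=S$ with $G\mathbf 1$, we get

$$\mathbb E_rS=(G\mathbf 1)_r-\mathbb E_r\,\ell_S\cdot G\mathbf 1.$$

Hence $0\le1-(1-k)\chi\le C\max_r\mathbb E_r|\ell_S|$.

The chain is contained in the branching process in which every arrival causes a fission. So $|\ell_S|$ is at most the number of ordered pairs of distinct vertices of that tree located at the same nucleus. As in tree-graph bounds [23], we sum over the last common ancestor of the pair:

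$$\mathbb E_r|\ell_S|\le\sum_iG_{ri}\Big(2(KG)_{ii}+\Gamma\sum_j(KG)_{ij}^2\Big).$$

By (15), $KG=\frac k{1-k}h\phi+(I-(1-k)G)Q$, and the matrix multiplying $Q$ has bounded absolute row sums. The bracket is therefore at most $C/(N(1-k)^2)+Cq$. This proves (9), and hence (7) along sequences with $\tau/\omega\to-\infty$.

It remains to prove (8). Indeed, averaging (8) over $\phi$ gives (7) when $\tau/\omega$ has a finite limit, and uniformity follows by passing to subsequences.

From now on $\tau/\omega\to\lambda$. We use $N\asymp T^{3/2}$, $\tau=O(T^{-1/2})$ and $\sigma\sqrt T=\omega T=bT^2$. The chain is followed up to time $uT$, where $u>0$ is fixed. Constants $C$ do not depend on $u$. The symbols $O$ and $o$ refer to $N\to\infty$ and may depend on $u$. All bounds are uniform in $r$. For large $N$, (C) gives

$$KF\le F+\gamma(2C_0h-1/2),\qquad\text{so that } KF\le F\text{ on }V_1.\tag{20}$$

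*A first bound on the size.* Let $\hat S\ge S$ be the size of the tree and let $t=uT$. The vector $1-\mathbb E_ie^{-\hat S/t}$ is the limit of the iterates, started from zero, of the monotone map

$$U\mapsto1-e^{-1/t}\,\mathbb E(1-KU/\bar\nu)^\nu$$

on $[0,1]^V$. Since $1-(1-y)^\nu\le\nu y-y^2\mathbf 1_{\{\nu\ge2\}}$ for $y\in[0,1]$, the image of $U$ is at most $1/t+KU-c(KU)^2$.

Take $\mu=1/t+\tau^2$ and $U=C_2\sqrt\mu\,h+C_1\mu F/\gamma$, which tends to zero uniformly. By (20), the image of $U$ exceeds $U$ by at most

$$\frac1t+C_2|\tau|\sqrt\mu\,h+C_1\mu\Big(2C_0h-\frac12\Big)-\frac c2C_2^2\mu h^2\le\mu\Big(1+\frac1c-\frac{C_1}4\Big)+\mu h^2\Big(4C_0^2C_1-\frac{cC_2^2}4\Big).$$

This is negative if $C_1$ and then $C_2$ are chosen large. Hence $U$ dominates the iterates. Using $y\wedge1\le2(1-e^{-y})$ and $1/\gamma=o(\sqrt T)$, we obtain, for large $N$,

$$\mathbb E(S\wedge uT)\le C(\sqrt u+u)\sqrt T,\qquad \mathbb P(S\ge uT)=O(T^{-1/2}).\tag{21}$$

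*Active nuclei and repeated hits.* Let $\Pi_t=\sum_jn_t(j)(n_t(j)-1)$. It is nondecreasing, and $|\ell_t|\le\|\ell_t\|^2\le\Pi_t$. Put $\varepsilon=(q\sqrt T)^{1/2}$, which tends to zero by (B). Define the stopping time

$$\rho=\rho(u)=S\wedge\lceil uT\rceil\wedge\min\{t:\Pi_t>\sqrt T/\varepsilon\}.$$

Maxima below are over $t\le\rho$.

Given $t$, let $s\le t$ be the last step with $x_s\notin V_1$. No peripheral nucleus was active just before that step, so $a_{s-1}\cdot F\le CZ_{s-1}$. The later steps are peripheral, so (20) gives

$$a_t\cdot F\le a_{s-1}\cdot F+C+(m_t-m_{s-1})\cdot F.$$

If there is no such step, the same inequality holds with $s=1$ and $a_0\cdot F\le C_0$. Now $Z_t\le C+|m_t\cdot h|+C|\tau|t$ by (18). Doob's inequality and (17) therefore yield

$$\mathbb E\max|a_t|^2\le C(\mathbb E\rho+\tau^2\mathbb E\rho^2)\le C(1+u)\,\mathbb E\rho.\tag{22}$$

Applying (17) to the columns and rows of $Q$, we likewise get

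$$\mathbb E\max\big(\|m_tQ\|^2+\|Qm_t\|^2+\|Q(hm_t)\|^2\big)\le Cq\,\mathbb E\rho=O(\varepsilon^2).\tag{23}$$

We next bound $\mathbb E\Pi_\rho$. Until (25), quantities without a time index are taken at $t=\rho$. We have

$$|\ell|\le|\ell_{\rho-1}|+\nu_\rho,\qquad |\ell_{\rho-1}|^2\le\Pi\sqrt T/\varepsilon,\qquad \mathbb E\nu_\rho^2\le\mathbb E\nu^2\,\mathbb E\rho.$$

With (22) and $|w|\le\bar\nu\rho$, this gives $\mathbb E\|gQ\|^2\le q\,\mathbb E|g|^2\le O(\varepsilon^2)+C\varepsilon\,\mathbb E\Pi$. Since $\|\phi\|^2\le C_0/N$, relations (19) and (23) imply

$$\mathbb E\|w\|^2\le C\,\mathbb E\rho^2/N+o(1)(1+\mathbb E\Pi).\tag{24}$$

By definition, $\Pi=\|w+m\|^2-|w+m|+2(w+m)(r)$. Here $\mathbb E|w+m|=\mathbb E|w|$ and $\mathbb E(w+m)(r)\le Cq\,\mathbb E\rho$. The left side of (17) gives $\mathbb E\|m\|^2\le\mathbb E|w|+Cq\,\mathbb E\rho$. Consequently

$$\mathbb E\Pi\le\mathbb E\|w\|^2+2\,\mathbb E\,w\cdot m+o(1),\qquad w\cdot m=kH\,\phi\cdot m+k\,m\cdot Qm+k\,g\cdot Qm.$$

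The three terms of $w\cdot m$ are estimated in turn.

The first has absolute mean at most $C(\mathbb E\rho^2)^{1/2}(\mathbb E\rho)^{1/2}/N=o(1)$.

In the mean of the second, only products of increments from the same step survive. Each is at most $q(\nu_t+\bar\nu)^2$ in absolute value, so the mean is $O(q\,\mathbb E\rho)=o(1)$.

For the third, $\|g\|^2\le C(1+|a|+\Pi+\tau^2\|w\|^2)$. Also $a=0$ unless $\rho<S$, and $\mathbb P(\rho<S)=O(T^{-1/2})(1+\mathbb E\Pi)$ by (21) and Markov's inequality. The Cauchy–Schwarz inequality and (22) give $\mathbb E|a|=O(1+\mathbb E\Pi)$. By (23) and (24), the third term has absolute mean $o(1)(1+\mathbb E\Pi)$.

As $\mathbb E\Pi$ is finite, the terms $o(1)\mathbb E\Pi$ can be moved to the left side. With (21), we conclude that

$$\mathbb E\Pi_\rho+\mathbb E\|w_\rho\|^2\le Cu(\sqrt u+u)+o(1),\qquad \mathbb P(\Pi_\rho>\sqrt T/\varepsilon)=o(T^{-1/2}).\tag{25}$$

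*Convergence to the fundamental mode.* Long chains have probability of order $T^{-1/2}$, so errors must be measured on that scale. For a process $Y_t$, write $Y=o_*(y)$ if $\sqrt T\,\mathbb P(\max|Y_t|>\eta y)\to0$ for every $\eta>0$. Write $Y=O_*(y)$ if the upper limit of the same expression tends to zero as $\eta\to\infty$. By the union bound, these symbols add and multiply like $o$ and $O$.

Markov's inequality, with (22), (23) and (25), gives

$$\begin{gathered}|a|,\ \Pi,\ \|w\|^2,\ |g|,\ \|g\|^2=O_*(\sqrt T),\\ \|mQ\|,\ \|Q(hm)\|,\ \|e\|=o_*(T^{1/4}).\end{gathered}\tag{26}$$

For $e$ we used $\|gQ\|\le\sqrt q\,|g|$ and $\sqrt q=\varepsilon T^{-1/4}$.

Let $f$ be a bounded deterministic vector. Then $m\cdot f=O_*(\sqrt T)$ by Doob's inequality, and $|e\cdot f|\le C\sqrt N\|e\|=o_*(T)$. So (16) and (19) give $d_t\cdot f=H_t\,\phi\cdot f+o_*(T)$. We take $f=\mathbf 1$, and then the variance vector $v=Kh^2+(\Gamma-1)k^2h^2$, for which $\phi\cdot v=\sigma^2+o(1)$. The result is

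$$H_t=t+o_*(T),\qquad d_t\cdot v=\sigma^2t+o_*(T).\tag{27}$$

*The loss of neutrons.* The central estimate is

$$\ell_t\cdot h=bt^2/2+o_*(\sqrt T).\tag{28}$$

Let $Y$ be a martingale with $Y_0=0$ and predictable quadratic variation $\langle Y\rangle$. Stopping it just before $\langle Y\rangle$ exceeds $T$ gives $\mathbb P(\max|Y_t|>\eta\sqrt T)\le(1+\eta^{-2})\,\mathbb E(\langle Y\rangle_\rho\wedge T)/T$. Thus

$$\mathbb E(\langle Y\rangle_\rho\wedge T)=o(\sqrt T)\quad\text{implies}\quad Y=o_*(\sqrt T).\tag{29}$$

Write $[y,z]=\sum_jh_jy_jz_j$, and let $\Delta$ now denote a time increment. The indicator of the nuclei reached by time $s$ is $I_s=\mathbf 1_r+w_s+m_s-\ell_s$. We have

$$\Delta\ell_s=\xi_sI_{s-1}+(\xi_s-1)_+(1-I_{s-1}).$$

The second term, summed over all nuclei and all $s\le\rho$, has mean at most $\Gamma\,\mathbb E\sum_{s,j}K_{x_sj}^2=o(1)$. The martingale $\sum_s[\Delta m_s,I_{s-1}]$ has mean quadratic variation at most $C\,\mathbb E\sum_s\Delta w_s\cdot I_{s-1}\le C\,\mathbb E|\ell_\rho|=O(1)$. Hence

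$$\ell_t\cdot h=\sum_{s\le t}[\Delta w_s,\ \mathbf 1_r-\ell_{s-1}+w_{s-1}+m_{s-1}]+o_*(\sqrt T).$$

By (19) and (26), the terms with $\mathbf 1_r$ and $\ell_{s-1}$ contribute at most

$$[w_t,\mathbf 1_r+\ell_t]\le O(T/N)(1+|\ell_t|)+C\|e_t\|(1+\|\ell_t\|)=o_*(\sqrt T).$$

The term with $w_{s-1}$ equals $\frac12[w_t,w_t]+O(qT)$, and $qT=o(\sqrt T)$. Since $[\phi,\phi]=b$ and $\|H_t\phi\|=O(T^{1/4})$, relations (19), (26) and (27) give $[w_t,w_t]=bt^2+o_*(\sqrt T)$.

It remains to show that the term with $m_{s-1}$ is $o_*(\sqrt T)$. Summation by parts and (19) turn it into

$$kH_t[\phi,m_t]+k\,g_t\cdot Q(hm_t)+k\,m_t\cdot Q(hm_t)-\sum_{s\le t}[w_s,\Delta m_s].$$

The first summand is $O(T/N)\,O_*(\sqrt T)=O_*(1)$. The second is $O_*(T^{1/4})\,o_*(T^{1/4})$ by (26). For the third,

$$m_t\cdot Q(hm_t)=\sum_{s\le t}\Delta m_s\cdot Q(h\Delta m_s)+\sum_{s\le t}\Delta m_s\cdot y_{s-1},\qquad y_s=Q(hm_s)+h\,(m_sQ).$$

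The first sum has mean total variation $O(q\,\mathbb E\rho)=o(1)$. The second is a martingale. By (15), (17) and (23), its mean quadratic variation is at most $Cq\,\mathbb E\sum_{s\le\rho}\|y_{s-1}\|^2=O(qT\varepsilon^2)$, so (29) applies.

The fourth summand is a martingale because $w_s$ is predictable. Its quadratic variation is at most $C\sum_jw_\rho(j)^3\le C\|w_\rho\|^3$. Since $\mathbb E(\|w_\rho\|^3\wedge T)\le T^{1/3}\mathbb E\|w_\rho\|^2=O(T^{1/3})$, (29) applies again. This proves (28).

*The limiting law.* Define

$$\theta_t=\frac{d_t\cdot v}{\sigma^2T},\qquad X_t=\frac{h_r+m_t\cdot h}{\sigma\sqrt T}+\lambda\theta_t-\frac{\theta_t^2}2,$$

$$D=1\wedge\max\Big(\Big|X_t-\frac{Z_t}{\sigma\sqrt T}\Big|+\Big|\theta_t-\frac tT\Big|\Big).$$

By (18), (27) and (28), $D=o_*(1)$.

Let $0<\delta<u\wedge1$. On the event $\rho\le\delta T$ we have $\rho=\rho(\delta)$ and $D\le C(\rho/T+\Pi_\rho/\sqrt T)$. By (21) and (25) with $\delta$ in place of $u$, this event contributes at most $(C\sqrt\delta+o(1))T^{-1/2}$ to $\mathbb ED$. Its complement contributes at most $\eta\,\mathbb P(S>\delta T)+\mathbb P(D>\eta)$ for any $\eta>0$. Letting $N\to\infty$, then $\eta\to0$, then $\delta\to0$, we find

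$$\mathbb ED=o(T^{-1/2}).\tag{30}$$

Let $\zeta$ be smooth with compact support in $(0,u)$. Consider the problem

$$\mathcal Lf:=f_t+\tfrac12f_{zz}+(\lambda-t)f_z=0\quad(z>0),\qquad f(0,t)=\zeta(t),\qquad f=0\text{ for }t\ge u.\tag{31}$$

After time reversal this is a parabolic Dirichlet problem with smooth data that are compatible to all orders. It has a solution with bounded derivatives of every order [24, Ch. IV, Theorem 5.2]. Extend $f$ to $z<0$ by higher-order reflection, keeping its derivatives up to third order bounded. Then $|\mathcal Lf(z,t)|=O(1\wedge z_-)$. Since $Z_t\ge0$, it follows that $|\mathcal Lf(X_t,\theta_t)|=O(D)$ for $t\le\rho$.

The increment $\Delta\theta_t=O(1/T)$ is predictable and equals the conditional variance of $\Delta X_t$. Taylor's formula and $\mathbb E\nu^3<\infty$ show that the conditional mean increment of $f(X_t,\theta_t)$ is

$$\mathcal Lf(X_{t-1},\theta_{t-1})\,\Delta\theta_t+O(T^{-3/2}).$$

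Summing up to $\rho$ and using (21) and (30), we get $\mathbb Ef(X_\rho,\theta_\rho)=f(X_0,0)+o(T^{-1/2})$.

If $\rho=S$, then $Z_\rho=0$ and $f(X_\rho,\theta_\rho)=\zeta(S/T)+O(D)$. If $\rho=\lceil uT\rceil<S$, the same relation holds with $\zeta(S/T)=0$. The remaining case has probability $o(T^{-1/2})$ by (25). As $f(0,0)=0$, we obtain

$$\sigma\sqrt T\;\mathbb E_r\zeta(S/T)=h_rf_z(0,0)+o(1).\tag{32}$$

By Itô's formula, $f(z,0)=\mathbb E\zeta(t_0)$, where $t_0$ is the first zero of $z+B_t+\lambda t-t^2/2$ and $B$ is a standard Brownian motion. By Girsanov's theorem, $t_0$ has density

$$\frac{z\,e^{-z^2/2x}}{\sqrt{2\pi x^3}}\exp\Big(-\lambda z-\frac{(x-\lambda)^3+\lambda^3}6\Big)\,\mathbb E\exp\int_0^xW_s\,ds,$$

where $W$ is a three-dimensional Bessel bridge from $z$ to $0$ of length $x$. This bridge is the norm of a three-dimensional Brownian bridge, so it can be coupled within distance $z$ of a Brownian excursion of length $x$. Dividing by $z$ and letting $z\to0$ gives

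$$f_z(0,0)=\int_0^\infty\zeta(x)\Lambda_\lambda(x)\,dx.\tag{33}$$

*Very long chains.* Let $u$ be large. Outside an event of probability $o(T^{-1/2})$, the inequality $\rho<S$ implies $\rho=\lceil uT\rceil$ and

$$m_\rho\cdot h\ge\sigma\sqrt T\,(u^2/2-\lambda u-1).$$

This follows from $Z_\rho\ge0$ and (18), (25), (27), (28). Since $\mathbb E(m_\rho\cdot h)^2\le C\,\mathbb E\rho\le Cu\sqrt T$, Chebyshev's inequality and then (22) give

$$\sqrt T\,\mathbb P(\rho<S)\le Cu^{-3}+o(1),\qquad \mathbb E|a_\rho|\le Cu^{-1/2}+o(1).\tag{34}$$

We finish with a finite-size argument of Simon–Lieb type. Let $\chi^*=\max_r\mathbb E_rS\le N$. Every nucleus processed after time $\rho$ is reached from an active one through unprocessed nuclei, whose neutrons are independent of the past. Hence

$$\mathbb E_r(S-\rho)\le\chi^*\,\mathbb E_r|a_\rho|.$$

First fix $u$ so that $\mathbb E_r|a_\rho|\le1/2$ for all $r$ and all large $N$. With (21), this gives $\chi^*\le C\sqrt T$. Then, for every large $u$, (34) yields

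$$\mathbb E_r\big[S;\,S>\lceil uT\rceil\big]\le\big(Cu^{-1/2}+o(1)\big)\sqrt T.$$

At the other end, $\mathbb E_r[S;S\le\delta T]\le C\sqrt{\delta T}$ by (21). These two bounds allow us to approximate the functions $y\mapsto y$ and $y\mapsto\mathbf 1_{\{y>x\}}$ by test functions $\zeta$ in (32) and (33). Since $1/(\sigma\sqrt T)=\omega/\sigma^2$ and $\sqrt T/\sigma=1/\omega$, we obtain both relations (8). Theorem 1 is proved.

## 4. Conclusion

When each nucleus can split only once, the pole of the multiplication equation (1) is replaced by the finite law (7). The geometry, composition and fission multiplicity enter that law only through $k$ and one further number $\omega$, which is computed from the linear transport problem. The critical size (2) becomes the centre of the interval (12). In the diffusion model, this description holds exactly when $R\ll n_f^{1/3}M^2$. For $n_f=10^{21}$ cm$^{-3}$ and $M=7$ cm, the right side is about $5\cdot10^8$ cm, so real cores lie well inside the range. For $N\sim10^{27}$ the width $\omega$ is of order $10^{-9}$, and (9) quantifies why the tree equation is so accurate outside it.

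The failure at larger sizes was proved using neutrons that return to their parent. The same scale, $k_\infty-1\asymp M^{-2}$ in lattice units, arises for uniform bonds of range $M$ from encounters between different parts of a cluster [18–20], so it is not peculiar to the kernel (10).

For Poisson $\nu$, Theorem 2 gives the complete-graph susceptibility profile for three-dimensional bond percolation with a free boundary, around an explicit shifted critical point. This is the growing-range counterpart of the conjecture in [16], which concerns fixed range in high dimensions and is not settled here. The regime $k-1\gg\omega$ and temperature feedback are also outside the present results.
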